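\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\Hd}{\mathcal H^{n,m}_\infty}
\newcommand{\Ha}{\widehat{\mathcal H}^{n,m}_\infty}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}

\title[Comparison of mapping contents]{The optimal comparison of mapping contents for Lipschitz mappings into metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

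\begin{document}

\begin{abstract}
The $(n,m)$-mapping content of a Lipschitz mapping $f:[0,1]^{n+m}\to X$ can be defined with coverings by dyadic cubes or with coverings by arbitrary sets. David and Schul asked whether the two definitions agree up to a constant. We show that the answer is negative for all $n,m\geq 1$: the first content can be at least $\delta$ while the second is at most $\exp(-c\delta^{-(m+1)})$. We also prove, for arbitrary metric spaces $X$, that nothing worse can happen, up to a power of $\log(1/\delta)$ in the exponent. The proof carries out at a fixed scale the argument behind the metric implicit function theorem of Haj{\l}asz and Zimmerman.
\end{abstract}

\maketitle

\section{Introduction}

The Hausdorff content of a subset of a Euclidean space changes by at most a constant factor when arbitrary coverings are replaced with coverings by dyadic cubes. In this paper we determine what becomes of this fact for the mapping content, the quantity which takes the place of the integral of the Jacobian in the quantitative implicit function theorem of Azzam and Schul \cite{AS12}.

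Fix integers $n,m\geq 1$, and let $d=n+m$ and $Q_0=[0,1]^d$. For a subset $Y$ of a metric space $X$, let
$$
\cH^n_\infty(Y)=\inf\Big\{\sum_i(\diam Y_i)^n:\ Y\subset\bigcup_i Y_i\Big\}.
$$
Given a Lipschitz mapping $f:Q_0\to X$ and a set $A\subset Q_0$, there are two \emph{mapping contents} of $f$ on $A$:
\begin{align*}
\Hd(f,A)&=\inf\sum_i\cH^n_\infty(f(Q_i))\,\ell(Q_i)^m,\\
\Ha(f,A)&=\inf\sum_i\cH^n_\infty(f(S_i))\,(\diam S_i)^m .
\end{align*}
The first infimum is over coverings of $A$ by dyadic cubes $Q_i\subset Q_0$ with disjoint interiors, where $\ell(Q)$ is the side length of $Q$. The second is over countable coverings of $A$ by arbitrary sets $S_i\subset Q_0$. Clearly $\Ha\leq C\Hd$.

David and Schul \cite[Corollary~E]{DS1} proved that, for $1$-Lipschitz mappings, $\Hd(f,A)\geq\delta$ implies $\Ha(f,A)\geq\delta'$ with some $\delta'=\delta'(\delta,n,m)>0$. They asked \cite[Section~1.4.2]{DS1} whether there is $c=c(n,m)>0$ such that
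\begin{equation}
\label{question}
\Ha(f,A)\geq c\,\Hd(f,A)
\end{equation}
for all $1$-Lipschitz mappings $f:Q_0\to X$ and all $A\subset Q_0$. Our main theorem answers this question and finds the size of the best $\delta'$.

\begin{theorem}
\label{main}
Let $n,m\geq1$ and $b=n(m+1)+1$. There are positive constants $c$, $C$, $\delta_0$, depending on $n$ and $m$ only, such that the following holds for $0<\delta<\delta_0$.
\begin{itemize}
\item[(A)] There are a $1$-Lipschitz mapping $f:Q_0\to\R^n$ and a compact set $A\subset Q_0$ with
$$
\Hd(f,A)\geq\delta
\quad\text{and}\quad
\Ha(f,A)\leq\exp\big(-c\,\delta^{-(m+1)}\big).
$$
\item[(B)] If $n\geq2$, then in {\rm (A)} one can take $A=Q_0$.
\item[(C)] If $X$ is any metric space, $f:Q_0\to X$ is $1$-Lipschitz, $A\subset Q_0$ and $\Hd(f,A)\geq\delta$, then
$$
\Ha(f,A)\geq\exp\big(-C\,\delta^{-(m+1)}\log^b(1/\delta)\big).
$$
\end{itemize}
\end{theorem}

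\begin{remark}
Thus \eqref{question} fails in all dimensions, and so does every polynomial lower bound. If $\delta'(\delta)$ is the best constant in the result of David and Schul, then
$$
\lim_{\delta\to0}\frac{\log\log(1/\delta'(\delta))}{\log(1/\delta)}=m+1 .
$$
We do not know whether any logarithmic factor is needed in (C).
\end{remark}

\begin{remark}
Part (B) is false for $n=1$. In that case the relation between the two contents of the whole cube is polynomial, but it is still not linear; see Proposition~\ref{n=1}.
\end{remark}

\begin{remark}
In \cite{DS1} the Hausdorff content is defined with balls. This affects only the constants.
\end{remark}

The examples in (A) and (B) are elementary, and most of the work goes into (C). We derive it from a decomposition of the cube into a set of small mapping content and a set on which $f$ spreads the Lebesgue measure as the projection $\R^{n+m}\to\R^n$ does.

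\begin{theorem}
\label{decomp}
Let $X$ be a metric space, let $f:Q_0\to X$ be $1$-Lipschitz, and let $0<\delta<\delta_0$. Then there is a Borel set $E\subset Q_0$ such that
$\Hd(f,Q_0\setminus E)\leq\delta$ and
\begin{equation}
\label{regular}
|E\cap S|\leq M(\diam f(S))^n(\diam S)^m
\quad\text{for all $S\subset Q_0$,}
\end{equation}
where $M=\exp\big(C\delta^{-(m+1)}\log^b(1/\delta)\big)$.
\end{theorem}

Next, recall the theorem of Azzam and Schul \cite[Theorem~I]{AS12}, which we quote in part from \cite[Section~1.1]{DS1}. Suppose that $f:Q_0\to X$ is $1$-Lipschitz, $0<\cH^n(f(Q_0))\leq1$ and $\Hd(f,Q_0)\geq\delta$. Then there are a compact set $K\subset Q_0$ with $|K|\geq\eta$ and a $\Lambda$-bi-Lipschitz homeomorphism $G$ of $\R^d$ such that $f\circ G^{-1}$ is $\Lambda$-bi-Lipschitz on $(\R^n\times\{y\})\cap G(K)$ for each $y\in\R^m$. The constants $\eta$ and $\Lambda$ depend on $n$, $m$ and $\delta$ only. Our examples show that this dependence cannot be polynomial.

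\begin{corollary}
\label{hardsard}
If $n\geq2$ and $0<\delta<\delta_0$, then any constants for which the theorem of Azzam and Schul holds satisfy
$\Lambda^{2d}\eta^{-1}\geq\exp(c\,\delta^{-(m+1)})$, even for $X=\R^n$.
\end{corollary}

Let us compare these results with earlier work. David and Schul obtain their number $\delta'$ from a decomposition of $Q_0$ into pieces on which $f$ can be supplemented to a bi-Lipschitz mapping \cite[Proposition~D]{DS1}. It rests on quantitative metric differentiation \cite{AS14}, and it extends ideas of David and Semmes \cite{DSe} and the bi-Lipschitz decomposition theorems of David, Jones and Schul \cite{David,Jones,Schul}. No explicit value of $\delta'$ is stated there. Our proof does not use these results. Mappings whose content vanishes or is small were studied further in \cite{EH2,DS2}, and contents based on arbitrary coverings appear in the proof of the coarea inequality in \cite{EH1}.

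The main idea comes from the metric implicit function theorem of Haj{\l}asz and Zimmerman \cite{HZ}, which builds on \cite{HM}. They study $f$ through its compositions with finitely many $1$-Lipschitz functions on $X$, and they find a dichotomy at almost every point. If $n$ such compositions have independent derivatives, then together with $m$ coordinates of $\R^d$ they form a change of variables. Otherwise $f$ is almost constant along slices of dimension at least $m+1$, and the image of a small cube has small $n$-dimensional content. We make both alternatives effective on a given cube, with mean values of Jacobians in place of derivatives (Lemmas~\ref{degree} and~\ref{cover}). The exponent $m+1$ in Theorem~\ref{main} is the dimension of the slices. Testing a mapping against tuples of Lipschitz functions is also the basis of the theory of metric currents \cite{AK}. Our stopping time and energy arguments are in the tradition of \cite{David,Jones,DSe}, and part (B) uses a Lipschitz version of Kaufman's singular mapping \cite{Kaufman}.

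Section~\ref{prelim} contains the auxiliary results. Theorem~\ref{decomp} is proved in Section~\ref{secdecomp}, and Theorem~\ref{main} and Corollary~\ref{hardsard} in Section~\ref{secmain}. Section~\ref{secone} compares the two contents of the whole cube when $n=1$.

We write $|A|$ for the Lebesgue outer measure of $A$ and $\chi_A$ for its characteristic function. Dyadic cubes are closed. The family of dyadic subcubes of $Q$ with side length $2^{-j}\ell(Q)$ is $\cD_j(Q)$, and $\frac12Q$ is the cube concentric with $Q$ of half the side length. The spaces $\Lambda^k\R^d$ carry the Euclidean norm, and $\Lambda^0\R^d=\R$. The letters $c$ and $C$ denote positive constants that depend on $n$ and $m$ only and may change from line to line; constants with subscripts keep their values.

\section{Preliminaries}
\label{prelim}

In this section and the next, $f:Q_0\to X$ is a fixed $1$-Lipschitz mapping. Both contents are monotone and countably subadditive as functions of $A$, because from any covering by dyadic cubes one can select the maximal ones.

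\begin{lemma}
\label{basic}
Let $A\subset Q_0$. Then $\Ha(f,A)\leq C\Hd(f,A)$ and $\Hd(f,A)\leq C|A|$. If a set $E$ satisfies \eqref{regular} with some $M$, then $|E\cap A|\leq M\,\Ha(f,A)$.
\end{lemma}
\begin{proof}
The first two inequalities hold because $\diam f(Q)\leq\diam Q=\sqrt d\,\ell(Q)$. For the last one, cover $A$ by sets $S_i$, cover $f(S_i)$ by sets $Y_{ij}$, and apply \eqref{regular} to each of the sets $S_i\cap f^{-1}(Y_{ij})$.
\end{proof}

For $1\leq k\leq n$, let $\Pi_k$ be the set of $k$-tuples $\pi=(\pi_1,\dots,\pi_k)$ of $1$-Lipschitz functions $\pi_i:X\to\R$. Define
$$
J_\pi=\nabla(\pi_1\circ f)\wedge\dots\wedge\nabla(\pi_k\circ f)\in L^\infty(Q_0,\Lambda^k\R^d).
$$
Then $|J_\pi|\leq1$ a.e., and
\begin{equation}
\label{closed}
\int J_\pi\wedge\nabla\psi=0
\end{equation}
for Lipschitz functions $\psi$ with compact support in the interior of $Q_0$. Indeed, this is true for a wedge product of gradients of smooth functions, and it follows in general by mollification. For a dyadic cube $Q$ let
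$$
J_\pi(Q)=\frac1{|Q|}\int_QJ_\pi,
\qquad
s_k(Q)=\max_{\pi\in\Pi_k}|J_\pi(Q)|\in[0,1].
$$
The maximum is attained by the Arzel\`a--Ascoli theorem on $f(Q_0)$ and the weak continuity of Jacobians \cite[Chapter~8]{Dac}. For $j\geq1$ we put
$$
e_j(Q)=\sum_{k=1}^n\Big(2^{-jd}\sum_{P\in\cD_j(Q)}s_k(P)^2-s_k(Q)^2\Big).
$$

\begin{lemma}
\label{energy}
We have $e_j(Q)\geq0$ and $\sum_Qe_j(Q)|Q|\leq nj$, where the sum is over all dyadic cubes $Q\subset Q_0$. Moreover, if $\pi\in\Pi_k$ and $|J_\pi(Q)|=s_k(Q)$, then
$$
2^{-jd}\sum_{P\in\cD_j(Q)}\Big(|s_k(P)-s_k(Q)|^2+|J_\pi(P)-J_\pi(Q)|^2\Big)\leq2e_j(Q).
$$
\end{lemma}
\begin{proof}
Below, ``mean'' refers to $P\in\cD_j(Q)$. Since $J_\pi(Q)$ is the mean of $J_\pi(P)$, the number $s_k(Q)$ does not exceed the mean of $s_k(P)$. Expanding the squares, we see that the mean of $|s_k(P)-s_k(Q)|^2$ and the mean of $|J_\pi(P)-J_\pi(Q)|^2$ are both bounded by the mean of $s_k(P)^2-s_k(Q)^2$. This gives $e_j(Q)\geq0$ and the last inequality.

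The numbers $\Phi_i=\sum_k\sum_{Q\in\cD_i(Q_0)}s_k(Q)^2|Q|$ lie in $[0,n]$, and the sum of $e_j(Q)|Q|$ over $Q\in\cD_i(Q_0)$ equals $\Phi_{i+j}-\Phi_i$. It remains to add these differences over $i\geq 0$.
\end{proof}

The next lemma says that a mapping with large mean Jacobian acts like a change of variables on a definite part of the cube.

\begin{lemma}
\label{degree}
Let $R\subset\R^d$ be a cube and let $G:R\to\R^d$ have $1$-Lipschitz components. If $|\int_R\det DG|\geq\theta|R|$ with $\theta>0$, then there is a measurable function $\rho:R\to[0,1]$ such that
$$
\int_R\rho\geq\frac\theta2|R|
\quad\text{and}\quad
\int_{G^{-1}(U)}\rho\leq C\theta^{1-d}|U|
\quad\text{for Borel sets $U\subset\R^d$.}
$$
\end{lemma}
\begin{proof}
We use the area formula and the Sobolev inequality for $BV$ functions; see \cite{EG}. We may assume that $R$ is a unit cube. For a.e.\ $y\in\R^d$, let $\mu(y)$ be the number of points in $G^{-1}(y)$, and let $\nu(y)$ be the sum of the signs of $\det DG$ at these points. Then $|\nu|\leq\mu$ and $|\int\nu|\geq\theta$. For $\psi\in C_c^\infty(\R^d,\R^d)$, Stokes' theorem gives
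$$
\Big|\int_{\R^d}\nu\operatorname{div}\psi\Big|
=\Big|\int_R(\operatorname{div}\psi)(G)\det DG\Big|\leq C\|\psi\|_\infty
$$
(apply it to smooth approximations of $G$ and pass to the limit). Hence $\int|\nu|^{d/(d-1)}\leq C$, and
$$
\int_{\{|\nu|>K\}}|\nu|\leq CK^{-1/(d-1)}\leq\frac\theta2
$$
if $K$ is a large multiple of $\theta^{1-d}$. Therefore $\int\min\{\mu,K\}\geq\theta/2$. Let
$$
\rho=|\det DG|\min\{1,K/(\mu\circ G)\}.
$$
Then $\rho\leq1$ by Hadamard's inequality, and $\int_{G^{-1}(U)}\rho=\int_U\min\{\mu,K\}$.
\end{proof}

We will also need an affine invariant form of the Poincar\'e inequality.

\begin{lemma}
\label{poincare}
If $B\subset\R^d$ is a convex body and $w:B\to\R$ is Lipschitz, then
$$
\int_B\int_B|w(y)-w(z)|\,dy\,dz\leq2^d|B|\int_B\sup_{\zeta\in B-B}|\nabla w(y)\cdot\zeta|\,dy .
$$
\end{lemma}
\begin{proof}
Let $W$ be the integrand on the right. For a.e.\ pair $y,z$ we have $|w(y)-w(z)|\leq\int_0^1W((1-\theta)y+\theta z)\,d\theta$. For $\theta\geq1/2$ integrate first in $z$, and for $\theta<1/2$ first in $y$.
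\end{proof}

Finally, we recall two classical results. By John's theorem \cite{Ball}, for a convex body $\cC=-\cC$ in $\R^d$ there is an ellipsoid $\mathcal E$ centered at $0$ with $\mathcal E\subset\cC\subset\sqrt d\,\mathcal E$. By the $5r$-covering lemma \cite[Theorem~1.2]{Heinonen}, a family of balls of bounded radii in a metric space has a disjoint subfamily whose members, enlarged five times, cover the union of the family.

\section{Proof of Theorem~\ref{decomp}}
\label{secdecomp}

Fix a large integer $p$, and let $t=2^{-p}$ and $e(Q)=e_{3p}(Q)$. We call a dyadic cube $Q$ \emph{low} if $s_n(Q)\leq t$, and \emph{high} otherwise. We begin with the low cubes. The following lemma is a counterpart of the covering lemma from \cite{HM,HZ}.

\begin{lemma}
\label{cover}
If $Q$ is a low cube, then
$$
\cH^n_\infty\big(f(\tfrac12Q)\big)\leq Cp^n\big(t+t^{-m}e(Q)\big)\ell(Q)^n .
$$
\end{lemma}

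The proof needs two further lemmas. Rescaling the domain and the metric of $X$ by the same factor changes neither $s_k$ nor $e$, so we may assume that $Q=[0,1]^d$. Let $Q^*=[1/8,7/8]^d$. Write $s_0=1$, $\xi_0=1$ and $s_k=s_k(Q)$. For $1\leq k<n$, choose $\pi^k\in\Pi_k$ so that $\xi_k=J_{\pi^k}(Q)$ has norm $s_k$. Let $\varphi_\varepsilon\geq0$ be a standard mollifier supported in $B(0,\varepsilon)$.

\begin{lemma}
\label{gradient}
There is a continuous function $g\geq0$ on $Q^*$ with $\int_{Q^*}g^2\leq Ce(Q)$ and with the following property. If $\phi:X\to\R$ is $1$-Lipschitz and $u=(\phi\circ f)*\varphi_t$, then
$$
|\xi_k\wedge\nabla u|\leq s_{k+1}+g+C_1t
\quad\text{on $Q^*$, for $0\leq k<n$.}
$$
\end{lemma}
\begin{proof}
For a.e.\ $y\in Q$ there is exactly one cube $P_y\in\cD_{3p}(Q)$ containing $y$, and its side length is $t^3$. Let
$$
g_0(y)=\sum_{k=1}^n|s_k(P_y)-s_k|+\sum_{k=1}^{n-1}|J_{\pi^k}(P_y)-\xi_k|,
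\qquad g=2\,g_0*\varphi_t .
$$
Lemma~\ref{energy} yields $\int_{Q^*}g^2\leq Ce(Q)$.

Fix $x\in Q^*$ and $k$. Write $\varphi=\varphi_t(x-\cdot)$, $v=\phi\circ f$, $w=v*\varphi_{t^2}$ and $J=J_{\pi^k}$, with $J=1$ if $k=0$. Then
\begin{equation}
\label{three}
\begin{split}
\xi_k\wedge\nabla u(x)=\int\varphi\,J\wedge\nabla v
&+\int\varphi\,(\xi_k-J)\wedge\nabla(v-w)\\
&+\int\varphi\,(\xi_k-J)\wedge\nabla w .
\end{split}
\end{equation}
Suppose that $\psi$ is an $L$-Lipschitz scalar or vector function supported in $\overline B(x,t)$, and that $|\alpha|\leq2$. Replacing $\alpha(y)$ by its mean over $P_y$ changes the integral of the product of $\alpha$ and $\psi$ by at most $CLt^{d+3}$.

We apply this to the first integral in \eqref{three}, with $\psi=\varphi$ and $L=Ct^{-d-1}$. Since $J\wedge\nabla v=J_{(\pi^k,\phi)}$, its mean over $P_y$ has norm at most $s_{k+1}(P_y)$. Hence the first integral has norm at most $s_{k+1}+g_0*\varphi_t(x)+Ct^2$.

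In the third integral we take $\psi=\varphi\nabla w$ and $L=Ct^{-d-2}$. This bounds its norm by $g_0*\varphi_t(x)+Ct$.

By \eqref{closed}, the second integral equals $-\int(v-w)(\xi_k-J)\wedge\nabla\varphi$. Its norm is at most $Ct$, because $|v-w|\leq t^2$ and $\int|\nabla\varphi|\leq C/t$.
\end{proof}

For $t\leq\lambda\leq1$ consider the symmetric convex set
$$
\cC_\lambda=\{a\in\R^d:\ |a|\leq1\ \text{and}\ |\xi_k\wedge a|\leq s_{k+1}+\lambda\ \text{for}\ 0\leq k<n\}.
$$
It contains $\overline B(0,\lambda)$, and Lemma~\ref{gradient} shows that
\begin{equation}
\label{inC}
\nabla u(y)\in\big(C_1+1+g(y)/\lambda\big)\,\cC_\lambda
\quad\text{for $y\in Q^*$.}
\end{equation}
Let $r_\lambda\in[\lambda,1]$ be the largest radius of an $n$-dimensional Euclidean ball centered at $0$ and contained in $\cC_\lambda$. Define
$$
\varrho_\lambda=\frac{t\,r_\lambda}\lambda\in[t,1],
\qquad
B_\lambda=\Big\{z\in\R^d:\ |z|\leq\frac t{8\lambda},\ \ a\cdot z\leq\varrho_\lambda\ \text{for all}\ a\in\cC_\lambda\Big\}.
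$$
The symmetric convex bodies $B_\lambda$ are thick versions of the slices along which $f$ is almost constant.

\begin{lemma}
\label{bodies}
We have $|B_\lambda|\geq c\,\varrho_\lambda^n\,t^m\lambda^{-m-1}$. If $\lambda\leq1/2$, then $\varrho_{2\lambda}\leq\varrho_\lambda$ and $B_{2\lambda}\subset B_\lambda\subset4B_{2\lambda}$.
\end{lemma}
\begin{proof}
Since $\cC_\lambda\subset\cC_{2\lambda}\subset2\cC_\lambda$, we have $r_\lambda\leq r_{2\lambda}\leq2r_\lambda$, that is, $\varrho_{2\lambda}\leq\varrho_\lambda\leq2\varrho_{2\lambda}$. The inclusions follow at once.

Let $1\geq\sigma_1\geq\dots\geq\sigma_d>0$ be the semiaxes of an ellipsoid given by John's theorem for $\cC_\lambda$. Then $\sigma_n\leq r_\lambda\leq\sqrt d\,\sigma_n$. We claim that
\begin{equation}
\label{product}
\sigma_1\cdots\sigma_n\leq C\lambda .
\end{equation}
Let $0\leq k<n$, and choose a set $I$ of $k$ indices such that the corresponding coefficient of $\xi_k$ has absolute value at least $cs_k$. If $a_i=0$ for all $i\in I$, then $|\xi_k\wedge a|\geq cs_k|a|$. The set $\cC_\lambda$ contains a $(k+1)$-dimensional ball of radius $\sigma_{k+1}$ centered at $0$, so it contains such a vector $a$ of length $\sigma_{k+1}$. Therefore
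$$
s_k\,\sigma_{k+1}\leq C(s_{k+1}+\lambda).
$$
Since $Q$ is low, there is a smallest $l\in\{1,\dots,n\}$ with $s_l\leq\lambda$. We obtain $\sigma_k\leq Cs_k/s_{k-1}$ for $1\leq k<l$, and $\sigma_l\leq C\lambda/s_{l-1}$. Multiplying these inequalities and using $\sigma_k\leq1$ for $k>l$ gives \eqref{product}.

In coordinates along the axes of the ellipsoid, $B_\lambda$ contains the box $|z_i|\leq c\min\{t/\lambda,\varrho_\lambda/\sigma_i\}$. This minimum is comparable to $\varrho_\lambda/\sigma_i$ for $i\leq n$, and it equals $t/\lambda$ for $i>n$. Now \eqref{product} gives the bound for $|B_\lambda|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cover}]
Let $W=t+t^{-m}g^2$. We will show that for each $x\in\frac12Q$ there are a radius $R_x\in(0,Cp]$ and a measurable set $V_x\subset Q^*$ such that
\begin{equation}
\label{density}
f(V_x)\subset B(f(x),R_x)
\quad\text{and}\quad
R_x^n\leq Cp^n\int_{V_x}W .
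\end{equation}
This is enough. Indeed, select disjoint balls $B(f(x_i),R_{x_i})$ whose fivefold enlargements cover $f(\frac12Q)$. The sets $V_{x_i}$ are disjoint and have positive measure, so there are countably many of them, and
$$
\cH^n_\infty(f(\tfrac12Q))\leq\sum_i(10R_{x_i})^n\leq Cp^n\int_{Q^*}W\leq Cp^n\big(t+t^{-m}e(Q)\big).
$$

Fix $x\in\frac12Q$. Let $\phi=\dist(f(x),\cdot)$ and $u=(\phi\circ f)*\varphi_t$, so that $|u-\phi\circ f|\leq t$ on $Q^*$. Put $C_0=8^{d+1}(C_1+2)$. For $0\leq j\leq p$ define
$$
B^j=x+B_{2^{-j}}\subset Q^*,
\qquad
V^j=\{y\in B^j:\ u(y)\leq C_0(j+1)\varrho_{2^{-j}}\}.
$$
Then $f(V^j)\subset B(f(x),R^j)$, where $R^j=2C_0(p+1)\varrho_{2^{-j}}$. Thus \eqref{density} will follow if we find $j$ with
\begin{equation}
\label{goal}
\int_{V^j}W\geq c\,\varrho_{2^{-j}}^n .
\end{equation}
We have $u\leq2t$ on $B^0$, so $V^0=B^0$. If $|V^p|\geq|B^p|/2$, then Lemma~\ref{bodies} gives $t|V^p|\geq c\varrho_t^n$, and \eqref{goal} holds with $j=p$.

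Otherwise there is $j\geq1$ such that $|V^{j-1}|\geq|B^{j-1}|/2$ and $|V^j|<|B^j|/2$. Write $\lambda=2^{-j}$, $\varrho=\varrho_\lambda$, $B=B^j$, and let
$$
w=\min\{\max\{u-C_0j\varrho,0\},\,C_0\varrho\}.
$$
By Lemma~\ref{bodies}, $w$ vanishes on the set $V^{j-1}\subset B$, whose measure is at least $4^{-d}|B|/2$. On the other hand, $w=C_0\varrho$ on $B\setminus V^j$. Almost everywhere in $B$, the gradient of $w$ is either $0$ or $\nabla u$, and it is $0$ outside $V^j$. Since $B-B=2B_\lambda$, Lemma~\ref{poincare} and \eqref{inC} yield
$$
4^{-d-1}C_0\varrho|B|^2\leq2^{d+1}\varrho|B|\Big((C_1+1)|B|+\frac1\lambda\int_{V^j}g\Big).
$$
By the choice of $C_0$, this means that $\int_{V^j}g\geq\lambda|B|$. The Cauchy--Schwarz inequality and Lemma~\ref{bodies} now give
$$
\int_{V^j}W\geq t^{-m}\lambda^2|B|\geq c\,\varrho^n\lambda^{1-m}\geq c\,\varrho^n,
$$
because $m\geq1$. This is \eqref{goal}.
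\end{proof}

We turn to the high cubes. If $R$ is high, there is $\pi\in\Pi_n$ such that some coefficient of $J_\pi(R)$ has absolute value at least $ct$. This coefficient corresponds to $n$ of the coordinates of $\R^d$. Let $\pr_R:\R^d\to\R^m$ be the projection onto the remaining ones. We apply Lemma~\ref{degree} to the change of variables
$$
G=(\pi\circ f,\pr_R):R\to\R^d .
$$
It provides a function $\rho_R:R\to[0,1]$ such that, with $\tau=c_1t<1$ and $K=C_2t^{1-d}\geq1$,
\begin{equation}
\label{rho}
\int_R\rho_R\geq2\tau|R|
\quad\text{and}\quad
\int_S\rho_R\leq K(\diam f(S))^n(\diam\pr_R(S))^m
\end{equation}
for all closed sets $S\subset R$.

The \emph{successors} of a high cube $R$ are the maximal dyadic cubes $Q\subset R$ with $\int_Q\rho_R<\tau|Q|$. Let $Z_R$ be the set of points of $R$ that belong to no successor. By \eqref{rho}, the successors are proper subcubes, and
\begin{equation}
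\label{residual}
|Z_R|\geq\int_{Z_R}\rho_R\geq\tau|R| .
\end{equation}
The successors of a low cube $R$ are the cubes in $\cD_1(R)$. Starting with $Q_0$ and passing to successors repeatedly, we obtain a family of dyadic cubes, which we call \emph{tops}.

\begin{lemma}
\label{packing}
Let $R$ be a high cube, $S\subset R$ and $0<s\leq r$. Suppose that $\diam f(S)\leq s$ and $\diam\pr_R(S)\leq r$. Then the union of $S\cap Z_R$ and of all successors $Q$ of $R$ that meet $S$ and satisfy $\ell(Q)\leq s$ has measure at most $CK\tau^{-1}s^nr^m$.
\end{lemma}
\begin{proof}
Let $S^+=\{x\in R:\dist(x,S)\leq2\sqrt d\,s\}$. Each point of the union lies in a dyadic cube $P\subset S^+$ with $\int_P\rho_R\geq\tau|P|$. For a point of a successor, take the dyadic parent of that successor. For a point of $S\cap Z_R$, take any small dyadic subcube of $R$ containing it. The maximal such cubes $P$ have disjoint interiors, so the union has measure at most $\tau^{-1}\int_{S^+}\rho_R$. Now apply \eqref{rho} to $S^+$.
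\end{proof}

For successors $Q,Q'$ of a high top $R$, write $Q\prec Q'$ if
$$
\pr_R(Q)\subset\pr_R(Q')
\quad\text{and}\quad
\dist(f(Q),f(Q'))\leq\ell(Q').
$$
Let $L=K\tau^{-2}t^{-1}$. We call $Q$ \emph{crowded} if $Q\prec Q'$ for more than $L$ successors $Q'$ of $R$. Further, let
$$
N=p\,t^{-(m+1)},\qquad T=\lceil p/\tau\rceil .
$$
We discard the null set of points that lie on the boundary of some dyadic cube. Among the remaining points, let $E$ consist of those that belong to fewer than $N$ low tops, to at most $T$ high tops, and to no crowded cube. Then $E$ is a Borel set.

\begin{lemma}
\label{good}
The set $E$ satisfies \eqref{regular} with $M=2^{dN}(C_3L)^T$.
\end{lemma}
\begin{proof}
Let $S\subset Q_0$ and $0<s\leq r$ satisfy $\diam f(S)\leq s$ and $\diam S\leq r$. For a top $R$, let $\alpha(R)$ and $\beta(R)$ be the numbers of low and of high tops that strictly contain $R$. We will prove that
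\begin{equation}
\label{induction}
|E\cap S\cap R|\leq2^{d(N-\alpha(R))}(C_3L)^{T-\beta(R)}s^n\min\{r,\ell(R)\}^m .
\end{equation}
The lemma follows by taking $R=Q_0$ and letting $s$ and $r$ decrease to the respective diameters.

If $\alpha(R)\geq N$ or $\beta(R)>T$, then $E\cap R=\emptyset$. We can therefore use downward induction on $\alpha(R)+\beta(R)$ and assume that $R$ meets $E$. If $\ell(R)\leq s$, then \eqref{induction} is trivial, so let $\ell(R)>s$. If $R$ is low, then \eqref{induction} follows by adding the estimates for its $2^d$ successors.

Suppose that $R$ is high. Since $R$ meets $E$, we have $\beta(R)\leq T-1$. Let $r'=\min\{r,\ell(R)\}$. By Lemma~\ref{packing}, the part of $S\cap R$ that lies in $Z_R$ or in successors of side length at most $s$ has measure at most $CK\tau^{-1}s^n(r')^m\leq CLs^n(r')^m$. The rest of $E\cap S\cap R$ is covered by the family $\mathcal F$ of successors that meet $S$, are not crowded, and have side length greater than $s$. We claim that
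\begin{equation}
\label{count}
\sum_{Q\in\mathcal F}\min\{r,\ell(Q)\}^m\leq CL(r')^m .
\end{equation}
For a.e.\ $y\in\R^m$, the projections $\pr_R(Q)$, $Q\in\mathcal F$, that contain $y$ are nested. If $Q$ has the smallest side length among the corresponding cubes, then $Q\prec Q'$ for all of them, because $\dist(f(Q),f(Q'))\leq s<\ell(Q')$. Since $Q$ is not crowded, $y$ lies in at most $L$ projections. Each $\pr_R(Q)$ contains an $m$-dimensional cube of side length $\min\{r,\ell(Q)\}\leq r'$ that meets $\pr_R(S\cap R)$, and all these cubes lie in a set of diameter at most $Cr'$. This proves \eqref{count}.

Applying \eqref{induction} to the cubes of $\mathcal F$, we obtain
$$
|E\cap S\cap R|\leq CL\Big(1+2^{d(N-\alpha(R))}(C_3L)^{T-\beta(R)-1}\Big)s^n(r')^m .
$$
Here $C$ does not depend on $C_3$, so \eqref{induction} holds for $R$ if $C_3$ is large enough.
\end{proof}

\begin{lemma}
\label{bad}
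$\Hd(f,Q_0\setminus E)\leq C_4p^nt$.
\end{lemma}
\begin{proof}
We treat separately the three ways in which a point can fail to be in $E$. In view of Lemma~\ref{basic}, sets of measure at most $Ct$ can be neglected.

\emph{Many high tops.} Let $U_i$ be the set of points that lie in at least $i$ high tops. By \eqref{residual}, $|U_{i+1}|\leq(1-\tau)|U_i|$. Hence $|U_{T+1}|\leq(1-\tau)^T\leq t$.

\emph{Crowded cubes.} Let $Q'$ be a successor of a high top $R$. Apply Lemma~\ref{packing} to the union of all $Q\prec Q'$, with $s=r=5\sqrt d\,\ell(Q')$. It shows that $\sum_{Q\prec Q'}|Q|\leq CK\tau^{-1}|Q'|$. Summing over $Q'$, we see that the crowded successors of $R$ have total measure at most $CK\tau^{-1}L^{-1}|R|=C\tau t|R|\leq Ct|Z_R|$. The sets $Z_R$ of different high tops are disjoint up to null sets, so the union of all crowded cubes has measure at most $Ct$.

\emph{Many low tops.} Let $F$ be the set of points that lie in at least $N$ low tops. Let $\cL$ be the family of low tops $Q$ with $\alpha(Q)<N$. Almost every point lies in at most $N$ cubes of $\cL$, and almost every point of $F$ lies in exactly $N$ of them. The functions $\psi_Q=\chi_{\frac12Q}-2^{-d}\chi_Q$ are pairwise orthogonal in $L^2$, because $\psi_Q$ is constant a.e.\ on each cube of $\cD_2(Q)$ and has mean zero on each cube of $\cD_1(Q)$. Hence
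$$
\int\Big(\sum_{Q\in\cL}\psi_Q\Big)^2\leq\sum_{Q\in\cL}|Q|\leq N .
$$
Let $N'=2^{-d-1}N$, which is an integer for large $p$. Let $F'$ be the set of points of $F$ that lie in at least $N'$ of the cubes $\frac12Q$, $Q\in\cL$. The sum of the functions $\psi_Q$ is at most $-N'$ a.e.\ in $F\setminus F'$, so $|F\setminus F'|\leq C/N\leq Ct$.

It remains to cover $F'$. Let $\cP$ be the family of all cubes $P\in\cD_2(Q)$ with $P\subset\frac12Q$ and $Q\in\cL$, and write $P^*=Q$. Let $\cP_i$ consist of those $P\in\cP$ that are contained in exactly $i$ cubes of $\cP$. For $1\leq i\leq N'$, the cubes of $\cP_i$ have disjoint interiors and cover almost all of $F'$. By Lemma~\ref{energy},
$$
\sum_{i=1}^{N'}\sum_{P\in\cP_i}e(P^*)|P|\leq3np .
$$
Therefore, for some $i\leq N'$ the inner sum is at most $3np/N'\leq Ct^{m+1}$. For this $i$, Lemma~\ref{cover} gives
$$
\sum_{P\in\cP_i}\cH^n_\infty(f(P))\ell(P)^m
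\leq Cp^n\sum_{P\in\cP_i}\big(t+t^{-m}e(P^*)\big)|P|\leq Cp^nt .
$$
Thus $\Hd(f,F')\leq Cp^nt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decomp}]
We have $\log L\leq Cp$, $T\leq Cp/t$ and $p\leq1/t\leq t^{-m}$. Hence the constant in Lemma~\ref{good} satisfies
$$
\log M\leq C(N+p^2/t)\leq Cp\,t^{-(m+1)} .
$$
Let $p$ be the smallest positive integer with $C_4p^n2^{-p}\leq\delta$. It is as large as we need if $\delta_0$ is small. Moreover, $p\leq C\log(1/\delta)$ and $1/t\leq Cp^n/\delta$, so that $\log M\leq C\delta^{-(m+1)}\log^b(1/\delta)$. Lemmas~\ref{good} and~\ref{bad} now give the theorem.
\end{proof}

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{hardsard}}
\label{secmain}

\begin{proof}[Proof of part {\rm (C)}]
Apply Theorem~\ref{decomp} with $\delta/2$ in place of $\delta$. By Lemma~\ref{basic},
$$
\delta\leq\Hd(f,A)\leq\frac\delta2+C|E\cap A|\leq\frac\delta2+CM\,\Ha(f,A).
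$$
The factor $c\delta$ in the resulting bound $\Ha(f,A)\geq c\delta/M$ is absorbed by the exponential.
\end{proof}

The examples are built on a partition of $[0,1]^{m+1}$. Let $h=2^{-q}$, where $q\geq1$ is an integer, and let $N$ be a positive integer with $Nh^{m+1}\leq1/2$. For $j=0,1,\dots,N-1$ in turn, consider the dyadic subcubes of $[0,1]^{m+1}$ of side length $2^{-j}$ whose interiors meet none of the cubes selected so far. In each of them select one dyadic cube of side length $2^{-j}h$. We call the selected cubes \emph{holes}. They have disjoint interiors, and their total measure is at most $Nh^{m+1}\leq1/2$. Divide the rest of $[0,1]^{m+1}$ into dyadic cubes of side length $2^{-N}h$, called \emph{tiles}.

\begin{lemma}
\label{holes}
Let $D\subset[0,1]^{m+1}$ be a dyadic cube that is not contained in a hole. Then either $D$ contains a hole or a tile of side length at least $h\ell(D)$, or $D$ is a proper subcube of a tile.
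\end{lemma}
\begin{proof}
Let $\ell(D)=2^{-j}$. If $j<N$, then either $D$ contains a hole selected before step $j$, or a hole is selected in $D$ at step $j$. If $j\geq N$, then all holes and tiles have side length at least $h\ell(D)$, and $D$ either contains one of them or is a proper subcube of one of them.
\end{proof}

\begin{proof}[Proof of part {\rm (A)}]
Write $x=(x',x'')\in\R^{n-1}\times\R^{m+1}$; for $n=1$ the first factor is absent. On each hole and each tile $D$, put $u(x'')=\dist(x'',\partial D)$. Then
$$
f(x)=(x',u(x''))
$$
defines a $1$-Lipschitz mapping $f:Q_0\to\R^n$. Let $A$ be the product of $[0,1]^{n-1}$ and the union of the tiles, so $|A|\geq1/2$. Since $f(A)\subset[0,1]^{n-1}\times[0,2^{-N}h]$, the covering of $A$ by itself gives
\begin{equation}
\label{small}
\Ha(f,A)\leq C2^{-N}h .
\end{equation}

Let $Q=D'\times D$ be a dyadic cube with $|Q\cap A|>0$. Then $D$ is not contained in a hole. In the first case of Lemma~\ref{holes}, $u(D)\supset[0,h\ell(D)/2]$. In the second case $D$ lies on one side of each of the hyperplanes that bisect the edges of the tile, and $u(D)$ is an interval of length $\ell(D)$. In both cases
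\begin{equation}
\label{image}
\cH^n_\infty(f(Q))\geq|f(Q)|\geq\tfrac12h\,\ell(Q)^n .
\end{equation}
In any dyadic covering of $A$, the cubes with $|Q\cap A|>0$ have total measure at least $1/2$. Hence
\begin{equation}
\label{large}
\Hd(f,A)\geq h/4 .
\end{equation}
It remains to take $N=h^{-(m+1)}/2$ and to choose $q$ so that $\delta\leq h/4<2\delta$.
\end{proof}

For part (B) we modify $f$ over the holes with the help of the following version of Kaufman's construction \cite{Kaufman}. Let $I=[-1/4,1/4]^d$.

\begin{lemma}
\label{kaufman}
There are a Lipschitz mapping $\kappa:\R^d\to\R^n$ vanishing outside $I$ and a null set $Z$ such that $\kappa(I)\supset[0,1]^n$ and $\kappa(\R^d\setminus Z)$ is contained in a countable union of segments.
\end{lemma}
\begin{proof}
Since $d>n$, for a large integer $k$ we can choose cubes $I_z=c_z+k^{-1}I$, indexed by the $k^n$ points $z\in\{0,\frac1k,\dots,\frac{k-1}k\}^n$, whose concentric doubles are disjoint and lie in the interior of $I$. Let $\psi_z$ be a Lipschitz function with values in $[0,1]$ that equals $1$ on $I_z$ and vanishes outside the double of $I_z$. Define
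$$
\kappa_0=\sum_z\psi_z\,z,
\qquad
\kappa_{j+1}(x)=\kappa_0(x)+\frac1k\sum_z\kappa_j\big(k(x-c_z)\big).
$$
As $\kappa_0$ is constant on each $I_z$, the Lipschitz constant of $\kappa_j$ does not exceed that of $\kappa_0$. The sequence converges uniformly to a mapping $\kappa$ with $\kappa(I_z)=z+k^{-1}\kappa(I)$. The compact set $\kappa(I)$ contains $0$, hence all points of $[0,1)^n$ with finite expansions in base $k$, and hence $[0,1]^n$. Let $Z$ be the Cantor set generated by the cubes $I_z$. It is null because $k^{n-d}<1$. Near each point outside $Z$, the mapping $\kappa$ coincides with some $\kappa_j$, whose image is a finite union of segments.
\end{proof}

\begin{proof}[Proof of part {\rm (B)}]
Let $n\geq2$, and keep $f$ and $A$ from part (A). Fix a Lipschitz function $\psi$ on $[-1/2,1/2]^d$ that equals $0$ on $I$ and $1$ on the boundary. Define $\tilde f=f$ on $A$. For each hole $D$, divide $[0,1]^{n-1}\times D$ into dyadic cubes $P$ of side length $a=\ell(D)$. On the cube $P$ with center $x_P$ put
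$$
\tilde f(x)=\Big(x_P'+\psi\Big(\frac{x-x_P}a\Big)(x'-x_P'),\,0\Big)+a\,\kappa\Big(\frac{x-x_P}a\Big).
$$
We have $\tilde f(x)=(x',0)$ on $\partial P$. Hence $\tilde f:Q_0\to\R^n$ is well defined and $C$-Lipschitz.

The image $\tilde f(P)$ contains the cube $(x_P',0)+[0,a]^n$. For a fixed hole, these cubes have disjoint interiors. Consequently, if $Q=D'\times D$ is a dyadic cube and $D$ contains a hole of side length $a\geq h\ell(Q)$, then
$$
|\tilde f(Q)|\geq(\ell(Q)/a)^{n-1}a^n\geq h\,\ell(Q)^n .
$$
In the other cases of Lemma~\ref{holes}, the proof of \eqref{image} used only the values of $f$ on $A$. Thus \eqref{image} holds for $\tilde f$, and $\Hd(\tilde f,Q_0)\geq h/4$.

Apart from a null set, $Q_0\setminus A$ is mapped by $\tilde f$ into the union of $\R^{n-1}\times\{0\}$ and countably many segments. This union has zero $\cH^n_\infty$-content, because $n\geq2$. Hence $\Ha(\tilde f,Q_0\setminus A)=0$, and \eqref{small} gives $\Ha(\tilde f,Q_0)\leq C2^{-N}h$. We divide $\tilde f$ by a constant to make it $1$-Lipschitz, take $N=h^{-(m+1)}/2$, and choose $h$ to be a suitable power of $2$ comparable to $\delta$.
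\end{proof}

\begin{proof}[Proof of Corollary~\ref{hardsard}]
Let $f$ be the mapping from part (B). The constant by which we divided in its construction can be taken so large that $0<\cH^n(f(Q_0))\leq1$. Let $K$ and $G$ be as in the theorem of Azzam and Schul, and let $S\subset Q_0$ be closed. The sections of $G(K\cap S)$ by the planes $\R^n\times\{y\}$ have diameter at most $\Lambda\diam f(S)$. The projection of $G(K\cap S)$ onto $\R^m$ has diameter at most $\Lambda\diam S$. By Fubini's theorem,
$$
|K\cap S|\leq\Lambda^d|G(K\cap S)|\leq\Lambda^{2d}(\diam f(S))^n(\diam S)^m .
$$
The same then holds for every set $S$, by passing to its closure. Lemma~\ref{basic} yields $\eta\leq\Lambda^{2d}\,\Ha(f,Q_0)$, and the corollary follows.
\end{proof}

\section{The content of the whole cube when $n=1$}
\label{secone}

Kaufman's mapping is of no use when $n=1$, since segments have positive $\cH^1_\infty$-content. The relation between the two contents of $Q_0$ is then polynomial. The first part of the next result is closely related to \cite[Theorem~B]{DS1}.

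\begin{proposition}
\label{n=1}
Every $1$-Lipschitz mapping $f:[0,1]^{1+m}\to X$ satisfies
$$
\widehat{\cH}^{1,m}_\infty(f,Q_0)\geq c\,\big(\cH^{1,m}_\infty(f,Q_0)\big)^{m+1}.
$$
For $0<\delta<\delta_0$ there is a $1$-Lipschitz function $f:[0,1]^{1+m}\to\R$ with
$$
\cH^{1,m}_\infty(f,Q_0)\geq\delta
\quad\text{and}\quad
\widehat{\cH}^{1,m}_\infty(f,Q_0)\leq C\delta^{m+1}\log(1/\delta).
$$
\end{proposition}
\begin{proof}
Let $\Delta=\diam f(Q_0)$. We may assume that $\Delta>0$, and clearly $\cH^{1,m}_\infty(f,Q_0)\leq\Delta$. Choose $x,y\in Q_0$ with $\dist(f(x),f(y))=\Delta$. Let $\theta=\Delta/(8\sqrt d)$, and let $x_1,y_1$ be the images of $x,y$ under the homothety of ratio $1-\theta$ about the center of $Q_0$. For $z\perp(y-x)$ with $|z|\leq\theta/2$, the segment $\gamma_z=[x_1+z,y_1+z]$ lies in $Q_0$, and its endpoints are within distance $\Delta/8$ of $x$ and $y$. So $f(\gamma_z)$ is a connected set of diameter at least $\Delta/2$, and $\cH^1_\infty(f(\gamma_z))\geq\Delta/2$.

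If the sets $S_i$ cover $Q_0$, then for each such $z$
$$
\sum_{i:\ \overline{S_i}\cap\gamma_z\neq\emptyset}\cH^1_\infty(f(S_i))\geq\Delta/2 .
$$
The set of $z$ for which $\gamma_z$ meets $\overline{S_i}$ has $m$-dimensional measure at most $(\diam S_i)^m$. Integrating in $z$, we obtain $\sum_i\cH^1_\infty(f(S_i))(\diam S_i)^m\geq c\Delta^{m+1}$. This proves the first claim.

For the second claim, take the function $f$ and the set $A$ from the proof of Theorem~\ref{main}(A), with $h=2^{-q}$ as there, but with $N=mq$. By \eqref{large}, $\cH^{1,m}_\infty(f,Q_0)\geq h/4\geq\delta$. By \eqref{small} and Lemma~\ref{basic},
$$
\widehat{\cH}^{1,m}_\infty(f,Q_0)\leq C2^{-N}h+C|Q_0\setminus A|\leq Cq\,h^{m+1}.
$$
Since $h<8\delta$ and $q\leq C\log(1/\delta)$, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
{\sc Ambrosio, L., Kirchheim, B.:} Currents in metric spaces. \emph{Acta Math.} 185 (2000), 1--80.

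\bibitem{AS12}
{\sc Azzam, J., Schul, R.:} Hard Sard: quantitative implicit function and extension theorems for Lipschitz maps. \emph{Geom.\ Funct.\ Anal.} 22 (2012), 1062--1123.

\bibitem{AS14}
{\sc Azzam, J., Schul, R.:} A quantitative metric differentiation theorem. \emph{Proc.\ Amer.\ Math.\ Soc.} 142 (2014), 1351--1357.

\bibitem{Ball}
{\sc Ball, K.:} An elementary introduction to modern convex geometry. In: \emph{Flavors of geometry}, Cambridge University Press, 1997, 1--58.

\bibitem{Dac}
{\sc Dacorogna, B.:} \emph{Direct methods in the calculus of variations.} Second edition. Springer, New York, 2008.

\bibitem{David}
{\sc David, G.:} Morceaux de graphes lipschitziens et int\'egrales singuli\`eres sur une surface. \emph{Rev.\ Mat.\ Iberoamericana} 4 (1988), 73--114.

\bibitem{DSe}
{\sc David, G., Semmes, S.:} Regular mappings between dimensions. \emph{Publ.\ Mat.} 44 (2000), 369--417.

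\bibitem{DS1}
{\sc David, G. C., Schul, R.:} Quantitative decompositions of Lipschitz mappings into metric spaces. \emph{Trans.\ Amer.\ Math.\ Soc.} 376 (2023); arXiv:2002.10318.

\bibitem{DS2}
{\sc David, G. C., Schul, R.:} Lower bounds on mapping content and quantitative factorization through trees. \emph{J. Lond.\ Math.\ Soc.} 106 (2022).

\bibitem{EH1}
{\sc Esmayli, B., Haj{\l}asz, P.:} The coarea inequality. \emph{Ann.\ Fenn.\ Math.} 46 (2021), 965--991.

\bibitem{EH2}
{\sc Esmayli, B., Haj{\l}asz, P.:} Lipschitz mappings, metric differentiability, and factorization through metric trees. \emph{J. Lond.\ Math.\ Soc.} 106 (2022).

\bibitem{EG}
{\sc Evans, L. C., Gariepy, R. F.:} \emph{Measure theory and fine properties of functions.} CRC Press, Boca Raton, 1992.

\bibitem{HM}
{\sc Haj{\l}asz, P., Malekzadeh, S.:} On conditions for unrectifiability of a metric space. \emph{Anal.\ Geom.\ Metr.\ Spaces} 3 (2015), 1--14.

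\bibitem{HZ}
{\sc Haj{\l}asz, P., Zimmerman, S.:} An implicit function theorem for Lipschitz mappings into metric spaces. \emph{Indiana Univ.\ Math.\ J.} 69 (2020), 205--228.

\bibitem{Heinonen}
{\sc Heinonen, J.:} \emph{Lectures on analysis on metric spaces.} Springer, New York, 2001.

\bibitem{Jones}
{\sc Jones, P. W.:} Lipschitz and bi-Lipschitz functions. \emph{Rev.\ Mat.\ Iberoamericana} 4 (1988), 115--121.

\bibitem{Kaufman}
{\sc Kaufman, R.:} A singular map of a cube onto a square. \emph{J. Differential Geom.} 14 (1979), 593--594.

\bibitem{Schul}
{\sc Schul, R.:} Bi-Lipschitz decomposition of Lipschitz functions into a metric space. \emph{Rev.\ Mat.\ Iberoam.} 25 (2009), 521--531.

\end{thebibliography}

\end{document}
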